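\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hd}{\mathcal{H}^d}
\DeclareMathOperator{\diam}{diam}

\title[Lipschitz Envelopes and Regularity]{Lipschitz Envelopes and Regularity of\\ Sets with Flat Tangent Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Ghomi and Howard: a locally closed subset of $\R^n$ whose tangent cones form a continuous field of hyperplanes is a union of $\C^1$ hypersurfaces, and is a single $\C^1$ hypersurface if its lower density is bounded by a constant less than $3/2$. The proof rests on the observation that such a set locally contains its own upper and lower Lipschitz envelopes. The same observation extends the second assertion to every codimension, and to sets whose lower density is only assumed to be less than $3/2$ at each point.
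\end{abstract}

\maketitle

\section{Introduction}

A vector is \emph{tangent} to a set $X\subset\R^n$, $n\geq 2$, at $p\in X$ if it is a limit of vectors $\lambda_i(p_i-p)$, where $\lambda_i>0$ and $p_i\to p$ in $X$. These vectors form the \emph{tangent cone} $T_pX$, whose vertex we thus place at the origin. The tangent cones of a $\C^1$ hypersurface are hyperplanes which vary continuously, but so are those of two tangent spheres. Ghomi and Howard \cite[Thm.~1.1]{gh} showed that the \emph{lower density}
$$
\D^d(X,p):=\liminf_{\rho\to0}\frac{\Hd\big(X\cap B^n(p,\rho)\big)}{\omega_d\,\rho^d}
$$
detects all such branching. Here $B^n(p,\rho)$ is a closed ball, $\Hd$ is Hausdorff measure, and $\omega_d$ is the volume of the unit ball in $\R^d$. When $T_pX$ is a hyperplane, they call $\D^{n-1}(X,p)$ its \emph{multiplicity}. Recall that $X$ is \emph{locally closed} if each of its points has a compact neighborhood in $X$.

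\begin{thm}[Ghomi--Howard]\label{thm:1}
Suppose that the tangent cones of a locally closed set $X\subset\R^n$ are all hyperplanes, and that $p\mapsto T_pX$ is continuous. Then every point of $X$ lies on a $\C^1$ hypersurface contained in $X$. If in addition there is a constant $m<3/2$ with $\D^{n-1}(X,p)\leq m$ for all $p\in X$, then $X$ is itself a $\C^1$ hypersurface.
\end{thm}

Our purpose is to give a simpler proof of this result. The argument in \cite{gh} shows in turn that the projection of $X$ to a tangent hyperplane is locally an open map, that the highest and lowest points of its fibers move continuously, that the resulting graphs have full hyperplanes as tangent cones, and that such graphs are $\C^1$. It then estimates the density by comparing dilations of $X$ with its tangent cones in balls and cylinders. We instead write down the top and bottom sheets by explicit formulas, which make them Lipschitz from the outset. The only thing to check is that they lie in $X$, and this is a first derivative test: \emph{a cone which is steeper than the tangent planes of $X$ can touch $X$ from above only with its tip} (Lemma \ref{lem:tip}). The Lipschitz bound then gives both differentiability and the density estimate directly. From \cite{gh} we keep the idea of comparing the two extreme sheets at the boundary of a ball on which they differ, but we use none of its results.

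The closest later work known to us is that of Kurdyka, Le Gal, and Nguyen \cite{kln}. They extended the second assertion of Theorem \ref{thm:1} to every codimension, with a pointwise density bound, for sets definable in an o-minimal structure. Their proof also goes through the open mapping lemma, and then uses finiteness properties of definable sets. See Rocha and Sampaio \cite{rs} for more on the definable case, and Bigolin and Greco \cite{bg} for the history of the subject. As a by-product of our method, definability can be dropped:

\begin{thm}\label{thm:2}
Suppose that the tangent cones of a locally closed set $X\subset\R^n$ are all linear subspaces of dimension $d$, where $1\leq d<n$, and that $p\mapsto T_pX$ is continuous. If $\D^d(X,p)<3/2$ for all $p\in X$, then $X$ is a $d$-dimensional $\C^1$ submanifold.
\end{thm}

Our formulas for the sheets are the classical Pasch--Hausdorff envelopes \cite[Ch.~9]{rw}, familiar from McShane's extension theorem \cite{mcshane}. Touching a closed set with a cone is the idea behind the Bishop--Phelps theorem and Ekeland's principle \cite{ekeland}. Lemmas \ref{lem:tip} and \ref{lem:fibers} are also close in spirit to Aubin's criterion for Lipschitz behavior of set-valued maps; see \cite{pang}. None of these results is needed below. The proof of Theorem \ref{thm:1} is complete at the end of Section \ref{sec:proof1}.

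\section{Preliminaries: Local Coordinates}\label{sec:prelim}

Let $X$ be as in either theorem, with $d:=n-1$ in the first. It suffices to work near an arbitrary point of $X$. After a rigid motion this point is the origin of $\R^n=\R^d\times\R^{n-d}$, and $T_0X=\R^d$. For $p\in X$ near $0$, the plane $T_pX$ is then the graph of a linear map $A_p\colon\R^d\to\R^{n-d}$, which is continuous in $p$, with $A_0=0$. If $p=(x,s)$ is such a point and $q=(y,t)\to p$ in $X$, then
\begin{equation}\label{eq:tangent}
t-s-A_p(y-x)=o(|q-p|),
\end{equation}
because all limit points of the unit vectors $(q-p)/|q-p|$ lie in $T_pX$.

Fix $0<\epsilon\leq1$. By local closedness, continuity of $A$, and \eqref{eq:tangent} at $p=0$, there is $r>0$ such that $K:=X\cap B^n(0,r)$ is compact and
\begin{equation}\label{eq:K}
\|A_q\|<\epsilon\quad\text{and}\quad |t|\leq\frac{\epsilon}{2}|y|\qquad\text{for all } q=(y,t)\in K,
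\end{equation}
where $\|\cdot\|$ is the operator norm. We set $U:=\{x\in\R^d : |x|<r/6\}$.

\section{The Upper and Lower Envelopes:\\ Proof of Theorem \ref{thm:1}}\label{sec:proof1}

In this section $d=n-1$. Define $f,g\colon\R^d\to\R$ by
$$
f(x):=\max_{(y,t)\in K}\big(t-\epsilon|y-x|\big),\qquad
g(x):=\min_{(y,t)\in K}\big(t+\epsilon|y-x|\big).
$$
These functions are $\epsilon$-Lipschitz, since each expression in parentheses is $\epsilon$-Lipschitz in $x$. By \eqref{eq:K}, $f(0)=g(0)=0$. Taking $y=x$ in the definitions gives
\begin{equation}\label{eq:between}
g(x)\leq t\leq f(x)\qquad\text{whenever }(x,t)\in K.
\end{equation}

\begin{lem}\label{lem:tip}
The graphs of $f$ and $g$ over $U$ lie in $K$.
\end{lem}

\begin{proof}
By the reflection $t\mapsto-t$, it is enough to consider $f$. Fix $x\in U$, and let $q=(y,t)$ maximize $\varphi(y,t):=t-\epsilon|y-x|$ on $K$. We must show that $y=x$, for then $(x,f(x))=q\in K$. By \eqref{eq:K},
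$$
-\epsilon|x|=\varphi(0)\leq\varphi(q)\leq\frac{\epsilon}{2}|y|-\epsilon|y|+\epsilon|x|.
$$
So $|y|\leq4|x|$, and $|q|\leq\frac32|y|\leq 6|x|<r$. Hence $q$ is a local maximum of $\varphi$ on $X$.

Suppose that $y\neq x$. Then $\varphi$ is differentiable at $q$, and every tangent vector $w=\lim\lambda_i(q_i-q)\in T_qX$ satisfies
$$
d\varphi_q(w)=\lim\lambda_i\big(\varphi(q_i)-\varphi(q)\big)\leq0.
$$
But for $u:=(x-y)/|x-y|$, the tangent vector $w:=(u,A_qu)$ has $d\varphi_q(w)=A_qu+\epsilon>0$ by \eqref{eq:K}. This contradiction shows that $y=x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
\emph{Part I.} For $x,y\in U$, the points $p:=(x,f(x))$ and $q:=(y,f(y))$ lie in $K$ by Lemma \ref{lem:tip}, and $|q-p|\leq2|y-x|$. So \eqref{eq:tangent} reads
$$
f(y)-f(x)-A_p(y-x)=o(|y-x|)\qquad\text{as }y\to x.
$$
Thus $f$ is differentiable on $U$, and $df_x=A_{(x,f(x))}$ is continuous in $x$. The graph of $f$ over $U$ is therefore a $\C^1$ hypersurface in $X$ through $0$.

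\emph{Part II.} Now assume the density bound, and take $\epsilon$ in Section \ref{sec:prelim} so small that $m(1+\epsilon)^d<3/2$. It suffices to show that $f=g$ on $\frac12U$, for then $X$ coincides near $0$ with the graph of $f$, by \eqref{eq:between} and Lemma \ref{lem:tip}.

Suppose that $f(x)\neq g(x)$ for some $x\in\frac12U$. Let $z$ be a point of the closed set $\{f=g\}$ nearest to $x$. Since this set contains $0$, we have $|z-x|\leq|x|$, so $z\in U$ and $p:=(z,f(z))=(z,g(z))\in X$. Let $W\subset\R^d$ be the open ball centered at $x$ with $z\in\partial W$; then $f\neq g$ everywhere on $W$.

Let $\rho$ be so small that $D:=B^d(z,\rho)\subset U$. The graph of $f$ over $D$ and the graph of $g$ over $D\cap W$ are disjoint Borel subsets of $X$. Both lie in $B^n(p,(1+\epsilon)\rho)$, because $f$ and $g$ are $\epsilon$-Lipschitz. Since projection to $\R^d$ does not increase $\Hd$,
$$
\Hd\big(X\cap B^n(p,(1+\epsilon)\rho)\big)\geq\Hd(D)+\Hd(D\cap W)=\Big(1+\frac12+o(1)\Big)\,\omega_d\,\rho^d
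$$
as $\rho\to0$; the term $1/2$ arises because $D$ is centered on the sphere $\partial W$. Hence $\D^d(X,p)\geq\frac32(1+\epsilon)^{-d}>m$, a contradiction.
\end{proof}

\section{Sets of Arbitrary Codimension:\\ Proof of Theorem \ref{thm:2}}

Let $X$ be as in Theorem \ref{thm:2}, and use the notation of Section \ref{sec:prelim} with $\epsilon=1$. The fibers $K_x:=\{t\in\R^{n-d} : (x,t)\in K\}$ no longer have a top and a bottom, so we consider their support functions.

\begin{lem}\label{lem:fibers}
The fibers $K_x$, $x\in U$, are nonempty, and $x\mapsto\diam K_x$ is continuous on $U$. If $y,z\in U$ and $K_z=\{s\}$, then $|t-s|\leq|y-z|$ for all $t\in K_y$.
\end{lem}

\begin{proof}
For each unit vector $e\in\R^{n-d}$, the function
$$
f_e(x):=\max_{(y,t)\in K}\big(\langle e,t\rangle-|y-x|\big)
$$
is $1$-Lipschitz. The proof of Lemma \ref{lem:tip} applies to $\varphi(y,t):=\langle e,t\rangle-|y-x|$, since \eqref{eq:K} gives $\langle e,t\rangle\leq|y|/2$ and $\langle e,A_qu\rangle+1>0$. So for $x\in U$ the maximum is attained with $y=x$. That is, $K_x\neq\emptyset$ and $f_e(x)=\max_{t\in K_x}\langle e,t\rangle$. It follows that $\diam K_x=\sup_e\big(f_e(x)+f_{-e}(x)\big)$ is $2$-Lipschitz on $U$. Finally, if $K_z=\{s\}$ and $t\in K_y$, then $\langle e,t-s\rangle\leq f_e(y)-f_e(z)\leq|y-z|$ for every $e$.
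\end{proof}

We also need a form of the standard inequality for the measure of an image counted with multiplicity; compare \cite[2.10.11]{federer}.

\begin{lem}\label{lem:count}
Let $p\in X$, let $P$ be a linear projection of $\R^n$ onto $T_pX$, not necessarily orthogonal, and let $0<\delta<1$. For all small $\rho>0$, the set $E:=X\cap B^n(p,\rho)$ satisfies
$$
\int_{T_pX}\#\big(E\cap P^{-1}(w)\big)\,d\Hd(w)\leq(1+\delta)^d\,\Hd(E).
$$
\end{lem}

\begin{proof}
For small $\rho$ the set $E$ is compact and, by continuity of the tangent cones, $|Pv-v|<\delta$ for all unit vectors $v\in T_qX$, $q\in E$. Let $F_j$ be the set of $q\in E$ such that
$$
|P(q'-q)-(q'-q)|\leq\delta|q'-q|\qquad\text{for all }q'\in E\text{ with }|q'-q|<1/j.
$$
The sets $F_j$ are closed, and they cover $E$ because limits of secant directions at $q$ lie in $T_qX$. Write each $F_j$ as a finite union of compact sets of diameter less than $1/j$, and list all these sets as $C_1,C_2,\dots$. On each $C_i$ the map $P$ is injective and $(1+\delta)$-Lipschitz; in particular it is a homeomorphism onto a compact set. So the Borel sets $E_i:=C_i\smallsetminus\bigcup_{k<i}C_k$, which partition $E$, have Borel images. The integral equals $\sum_i\Hd(P(E_i))$, which is at most $(1+\delta)^d\sum_i\Hd(E_i)$.
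\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
If $K_x$ is a single point for every $x\in\frac12U$, then by Lemma \ref{lem:fibers} the part of $K$ over $\frac12U$ is the graph of a $1$-Lipschitz map. This map is $\C^1$ by \eqref{eq:tangent}, as in Part I above, and we are done.

Suppose then that $\diam K_x>0$ for some $x\in\frac12U$. The compact ball $B^d(x,|x|)\subset U$ contains $0$, and $K_0=\{0\}$ by \eqref{eq:K}. So among the points of this ball whose fiber has diameter zero there is one, say $z$, nearest to $x$. Let $W$ be the open ball centered at $x$ with $z\in\partial W$. Every fiber over $W$ has at least two points. Write $K_z=\{s\}$, and set $p:=(z,s)$ and $P(y,t):=(y,A_py)$. Then $P$ is a projection onto $T_pX$, and restricts to an isomorphism $\R^d\to T_pX$.

Fix $0<\delta<1$, and let
$$
D:=\{y\in\R^d : |P(y-z)|\leq(1-\delta)\rho\}\subset B^d(z,\rho),
$$
where $\rho$ is small enough that $D\subset U$. If $q=(y,t)\in K$ and $y\in D$, then $|q-p|\leq2\rho$ by Lemma \ref{lem:fibers}. So by \eqref{eq:tangent}, once $\rho$ is small, all such $q$ satisfy
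$$
|q-p|\leq|P(y-z)|+|t-s-A_p(y-z)|\leq(1-\delta)\rho+\delta\rho=\rho.
$$
Thus $E:=X\cap B^n(p,\rho)$ contains all of $K$ over $D$. Consequently $P|_E$ takes each value in $P(D)$ at least once, and each value in $P(D)\cap P(W)$ at least twice. Now $P(D)$ is a round ball of radius $(1-\delta)\rho$ in $T_pX$, centered at the boundary point $P(z)$ of the solid ellipsoid $P(W)$. Lemma \ref{lem:count} therefore gives
$$
(1+\delta)^d\,\Hd(E)\geq\Big(1+\frac12+o(1)\Big)\,\omega_d\,(1-\delta)^d\rho^d
$$
as $\rho\to0$. Since $p$ does not depend on $\delta$, we may let $\rho\to0$ and then $\delta\to0$ to obtain $\D^d(X,p)\geq3/2$, a contradiction.
\end{proof}

\section{Examples}

Two known phenomena mark the limits of these theorems.

\begin{example}
The bound $3/2$ is sharp \cite{gh,kln}. The union of the line $t=0$ and the half parabola $t=x^2$, $x\geq0$, is a closed subset of $\R^2$ whose tangent cones are continuously varying lines. Its density is $3/2$ at the origin and $1$ elsewhere, and it is not a manifold.
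\end{example}

\begin{example}
The first assertion of Theorem \ref{thm:1} fails in higher codimension, as was shown in \cite[Sec.~4]{kln}. One can also see this from the complex cusp $X:=\{(w^2,w^3) : w\in\mathbf{C}\}\subset\R^4$. Its tangent cone at $(w^2,w^3)$ is the complex line spanned by $(2,3w)$, for every $w$ including $0$. A $\C^1$ surface in $X$ through the origin would locally be the graph of a continuous square root of $\zeta^3$ on a neighborhood of $0\in\mathbf{C}$, and there is no such function.
\end{example}

\end{document}
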